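\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{font=\normalfont\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{blankit}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Dfp}{\mathcal{D}^b_{\mathrm{fp}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\yo}{\mathbf{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
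\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\injdim}{injdim}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\enspace}

\title[Cotilting dualities of arbitrary dimension]{Cotilting dualities of arbitrary dimension over artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Azumaya, a right artinian ring has a Morita duality exactly when it has a finitely generated injective cogenerator. Mantese and Martini proved an analogue for $1$-cotilting modules, under a product completeness hypothesis. We extend it to cotilting modules of any injective dimension and to cotilting complexes, and we show that these account for every triangle duality between the bounded derived categories of a right artinian and a left coherent ring. We also correct their representability theorem. Finally, we prove that product completeness cannot be removed, by constructing a right artinian ring with a finitely generated $1$-cotilting module and no derived duality.
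\end{abstract}
\maketitle

\section{Introduction}
A bimodule ${}_SU_R$ is a Morita bimodule if it is faithfully balanced and an injective cogenerator on both sides. Over artinian rings, the dualities represented by these bimodules are described by the following classical result.

\begin{thm}[{\cite{Azu59,Mor58}}]\label{t:Azumaya}
Let $R$ and $S$ be rings.
\begin{enumerate}[(i)]
\item If $R$ is right artinian, then $U_R$ is a Morita bimodule over its endomorphism ring if and only if it is a finitely generated injective cogenerator. In this case the $U$-reflexive modules are the finitely generated ones.
\item Every duality between the finitely generated right $R$-modules and left $S$-modules is represented by a Morita bimodule, and it forces $R$ to be right artinian and $S$ to be left artinian.
\end{enumerate}
\end{thm}

An injective cogenerator is a $0$-cotilting module, so one may ask what remains of this theorem for $n$-cotilting bimodules once module categories are replaced by derived categories. For $n=1$, Mantese and Tonolo proved that the reflexive modules, in the derived sense, over a right artinian ring are the finitely generated ones \cite[Corollary~3.7]{MT14}. Building on this, Mantese and Martini obtained the following.

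\begin{thm}[{\cite[Proposition~3.2, Theorem~3.3]{MM25}}]\label{t:MM}
Let $R$ be a right artinian ring, $U_R$ a $1$-cotilting module and $S=\End_R(U)$. Then ${}_SU_R$ is a $1$-cotilting bimodule if and only if $U_R$ is finitely generated and product complete.
\end{thm}

Their proofs are confined to dimension one. They use the torsion pair cogenerated by $U$, and the fact that a complex is reflexive exactly when its cohomology modules are \cite[Corollary~3.6]{MT10}. In higher dimension, dualities induced by complexes which are assumed to be finitely presented on both sides have been studied by Miyachi \cite{Miy98} and Positselski \cite{Pos17}, among others. The closest result to ours is due to Divaani-Aazar, Mahin Fallah and Tousi \cite[Theorem~3.9]{DMT25}. For a finitely generated product complete module $U_R$, with $R$ right noetherian and $S$ left noetherian, they show that $U_R$ is cotilting if and only if it is a Wakamatsu tilting module of finite injective dimension on both sides. However, $S$ need not be left noetherian even in Theorem~\ref{t:MM} (see \cite[Remark~2.2]{MM25}), and finite generation and product completeness are among the properties one wishes to deduce.

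Our first main result removes the bound on the dimension, and allows $U$ to be a complex. We write $\Dfp(R)$ and $\Dfp(S^\op)$ for the categories of bounded complexes of right $R$-modules and of left $S$-modules with finitely presented cohomology. The remaining terminology is fixed in Section~\ref{S:Prelim}.

\begin{blankit}[Theorem~\ref{t:Main}]
Let $R$ be a right artinian ring and $U_R$ a bounded complex with derived endomorphism ring $S$. The following are equivalent:
\begin{enumerate}[(a)]
\item ${}_SU_R$ is a cotilting bimodule complex;
\item $U_R$ is a product complete cotilting complex with finitely generated cohomology;
\item $S$ is left coherent and $U$ induces a duality between $\Dfp(R)$ and $\Dfp(S^\op)$.
\end{enumerate}
In this case $U_R$ and ${}_SU$ have the same injective dimension, and on either side the bounded reflexive complexes are those with finitely presented cohomology.
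\end{blankit}

In particular, Theorem~\ref{t:MM} holds for $n$-cotilting modules for every $n$. Each increase of $n$ brings in new rings (Example~\ref{e:Dimension}).

As for Theorem~\ref{t:Azumaya}(ii), a derived version is stated in \cite[Theorem~4.5]{MM25}. It concerns dualities derived from module functors of cohomological dimension at most~$1$ which send projectives to acyclic objects, and it asserts that the representing bimodule is cotilting and the rings are artinian. This does not hold as stated: the power series ring $k[[t]]$ is a counterexample (Remark~\ref{r:Counterexample}). Our second main result shows that the two assertions are equivalent to each other, and it applies to any triangle duality.

\begin{blankit}[Theorems~\ref{t:Representability} and~\ref{t:Criterion}]
Let $R$ be right noetherian, $S$ left coherent, and $\Phi\colon\Dfp(R)\to\Dfp(S^\op)$ a triangle duality. Then there is a bimodule complex ${}_SU_R$ which induces a duality and satisfies $H^i\Phi\cong\Hom_{\De(R)}(-,U[i])$ for all $i$. Moreover, the following are equivalent:
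\begin{enumerate}[(a)]
\item $R$ is right artinian;
\item $S$ is semiprimary;
\item $U_R$ is a cotilting complex;
\item ${}_SU_R$ is a cotilting bimodule complex.
\end{enumerate}
\end{blankit}

Hence a right artinian ring has a derived duality if and only if it has a product complete cotilting complex with finitely generated cohomology. One difference with Theorem~\ref{t:Azumaya}(i) is left, since product completeness is automatic there. The exact analogue would say that a right artinian ring has a derived duality as soon as it has a finitely generated cotilting module. Our third main result is that this is false, even if the module may be exchanged for any other complex.

\begin{blankit}[Theorem~\ref{t:Example}]
There is a right artinian ring $R$ which has a finitely generated $1$-cotilting module, and such that $\Dfp(R)$ is not triangle dual to $\Dfp(S^\op)$ for any left coherent ring $S$. In particular, $R$ has no $n$-cotilting bimodule for any $n$.
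\end{blankit}

The paper has four further sections. Section~\ref{S:Prelim} collects what we need on reflexive and cotilting complexes. Section~\ref{S:Artinian} proves the first main result. Section~\ref{S:Representability} characterises artinian rings by their reflexive complexes and treats representability. The counterexample is built in Section~\ref{S:Example}.

\section{Preliminaries}\label{S:Prelim}
Rings are associative, unital and nonzero, and $J(R)$ is the Jacobson radical of $R$. We denote by $\De(R)$ and $\De(R^\op)$ the derived categories of right and of left $R$-modules. Every statement has a mirror image, obtained by exchanging the sides, which we use without comment. For a complex $X$ we put $X^+=\Hom_\Z(X,\Q/\Z)$, and we write $\Add X$ (resp.\ $\Prod X$) for the direct summands of coproducts (resp.\ products) of copies of $X$. The smallest thick subcategory containing a class $\mathcal X$ is $\thick\mathcal X$.

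A complex is \emph{pseudo-coherent} if it is isomorphic to a bounded above complex of finitely generated projective modules. If $R$ is right coherent, then $\Dfp(R)$ is triangulated and consists of the bounded pseudo-coherent complexes. For $U\in\De^b(R)$, the injective dimension $\injdim U$ is the supremum of the integers $i$ with $\Hom_{\De(R)}(M,U[i])\ne0$ for some module $M$. It is finite exactly when $U$ is isomorphic to a bounded complex of injective modules.

\subsection{Bimodule complexes and reflexivity}
Since there is no base field, we work with dg~bimodules. A \emph{bimodule complex} ${}_SU_R$ is a dg~$\widetilde S$-$\widetilde R$-bimodule with bounded cohomology, where $\widetilde S\to S$ and $\widetilde R\to R$ are quasi-isomorphisms of dg~rings. Restriction of scalars identifies the derived categories of $\widetilde R$ and $\widetilde S$ with those of $R$ and $S$ \cite[\S6]{Kel94}, and we omit the tildes. Ordinary bimodules are a special case. We have the adjoint pairs $(-\Lt_SU,\RHom_R(U,-))$ and $(U\Lt_R-,\RHom_S(U,-))$, and the right adjoint pair of contravariant functors
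\[
\Delta_S=\RHom_S(-,U):\De(S^\op)\rightleftarrows\De(R):\RHom_R(-,U)=\Delta_R .
\]
We write $\Delta$ for either functor and $\omega_X\colon X\to\Delta^2X$ for the units, so that
\begin{equation}\label{e:Triangle}
\Delta(\omega_X)\circ\omega_{\Delta X}=\mathrm{id}_{\Delta X}.
\end{equation}
A complex $X$ is \emph{reflexive} ($\De$-reflexive in \cite{MT10,MM25}) if $\omega_X$ is invertible. Reflexive complexes form thick subcategories, which $\Delta$ exchanges. When $R$ is right coherent and $S$ is left coherent, we say that $U$ \emph{induces a duality} if $\Delta$ maps $\Dfp(R)$ and $\Dfp(S^\op)$ into each other and all their objects are reflexive.

The map $\omega_S$ is invertible if and only if $S\to\End_{\De(R)}(U)$ is bijective and $\Hom_{\De(R)}(U,U[i])=0$ for $i\ne0$. We then call $S$ the \emph{derived endomorphism ring} of $U_R$. Every nonzero $U\in\De^b(R)$ with this vanishing property arises in this way: take for $\widetilde S$ the truncation $\tau^{\le0}$ of the dg~endomorphism ring of a homotopically injective resolution of $U$. If $U$ is a module, the ordinary bimodule structure will do. We call $U$ \emph{faithfully balanced} if both $\omega_R$ and $\omega_S$ are invertible.

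For a pseudo-coherent $X\in\De(R)$, any $W\in\De^b(R)$ and any cardinal $\alpha$, the canonical maps give isomorphisms
\begin{gather}
X\Lt_RW^+\cong\RHom_R(X,W)^+,\label{e:Eval}\\
X\Lt_RR^\alpha\cong X^\alpha,\qquad \RHom_R(X,W^{(\alpha)})\cong\RHom_R(X,W)^{(\alpha)}.\label{e:Sums}
\end{gather}
When $X=U$, they respect the action of $S$.

\begin{lem}\label{l:WayOut}
Let ${}_SU_R$ be a bimodule complex and $X\in\De(R)$ pseudo-coherent.
\begin{enumerate}[(i)]
\item If $\omega_R$ is invertible and $\injdim{}_SU<\infty$, then $X$ is reflexive.
\item If $S$ is left coherent and ${}_SU\in\Dfp(S^\op)$, then $\Delta X$ has finitely presented cohomology.
\end{enumerate}
\end{lem}
\begin{proof}
Both claims hold for $R$, hence for perfect complexes. For every $m$ there is a triangle $P\to X\to C\to P[1]$ with $P$ perfect and $C\in\De^{\le-m}$. There is a constant $c$, depending only on $U$, such that $\Delta C\in\De^{\ge m-c}$ and, in case~(i), $\Delta^2C\in\De^{\le-m+2c}$. So in any fixed cohomological degree we may replace $X$ by $P$.
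\end{proof}

\begin{lem}\label{l:End}
Let $R$ be semiprimary (resp.\ semilocal) and $X\in\De^b(R)$ pseudo-coherent. Then $\End_{\De(R)}(X)$ is semiprimary (resp.\ semilocal).
\end{lem}
\begin{proof}
The endomorphism ring of a finitely presented module over a semiprimary ring is semiprimary \cite{Bjo71}, and over a semilocal ring it is semilocal \cite[Theorem~3.3]{FH06}. Let $P$ be a bounded above complex of finitely generated projectives representing $X$, and choose $a$ with $X\in\De^{\ge a}$. Then $C=\tau^{\ge a}P$ is a bounded complex of finitely presented modules. Every endomorphism of $X$ is represented by a chain endomorphism of $P$, hence by one of $C$.

Complexes concentrated in a fixed finite interval are the modules over a ring $R'$, namely a triangular matrix ring over $R$ modulo the square of the ideal of strictly triangular matrices. This ring is semiprimary (resp.\ semilocal) and finitely generated over $R$, so $C$ is a finitely presented $R'$-module. Now $\End_{\De(R)}(X)$ is a factor ring of $\End_{R'}(C)$.
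\end{proof}

\subsection{Cotilting complexes}
A complex $U\in\De^b(R)$ is \emph{cotilting} if
\begin{enumerate}[(C1)]
\item $\injdim U<\infty$;
\item $\Hom_{\De(R)}(U^\alpha,U[i])=0$ for all $i\ne0$ and all cardinals $\alpha$;
\item $\thick(\Prod U)$ contains an injective cogenerator.
\end{enumerate}
Then $\thick(\Prod U)$ contains all injective modules. A module is $n$-cotilting if and only if it is a cotilting complex of injective dimension at most $n$ (see \cite[\S2.3]{MV18}). It is $1$-cotilting if and only if the class $\Cogen U$ of modules it cogenerates equals ${}^{\bot_1}U=\Ker\Ext^1_R(-,U)$.

A \emph{cotilting bimodule complex} is a faithfully balanced bimodule complex which is cotilting on both sides. The $n$-cotilting bimodules are thus the cotilting bimodule complexes which are bimodules of injective dimension at most $n$ on both sides.

\begin{rem}\label{r:Conservative}
Let $U_R$ be cotilting and $X\in\De(R)$. If $\RHom_R(X,U)$ is zero (resp.\ bounded), then so is $\RHom_R(X,W)$ for all $W\in\thick(\Prod U)$. Taking for $W$ an injective cogenerator, we see that $X$ is zero (resp.\ bounded). In particular, $\Delta_R$ reflects isomorphisms.
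\end{rem}

\begin{rem}\label{r:Purity}
Let $\yo X$ be the restriction of $\Hom_{\De(R)}(-,X)$ to the perfect complexes, an object of the Grothendieck category of additive functors on them. A complex $E$ is \emph{pure-injective} if $\yo E$ is injective. In this case $\Hom_{\De(R)}(X,E)\to\Hom(\yo X,\yo E)$ is bijective for every $X$ \cite[Theorem~1.8]{Kra00}. Every cotilting complex is pure-injective \cite[Proposition~3.10]{MV18}. We note two consequences of pure-injectivity.

First, the canonical map $E\to E^{++}$ splits, because $\yo$ sends it to a monomorphism. Second, $\End_{\De(R)}(E)$ is the endomorphism ring of an injective object. So it is von Neumann regular modulo its radical, and idempotents lift \cite[Chapter~XIV, \S1]{Ste75}. It is therefore semiperfect if it has no infinite set of orthogonal idempotents.
\end{rem}

A complex $U$ is \emph{product complete} if $\Add U=\Prod U$. Equivalently, $\Add U$ is closed under products, and such a complex is pure-injective \cite[Lemma~3.1]{HM24}. Recall that flat modules over a semiprimary ring $S$ are projective, and that $S$ is left coherent if and only if all the modules $(S_S)^\alpha$ are flat \cite{Cha60}. If $S$ is semiprimary and left coherent, then $S^\alpha/S^{(\alpha)}$ is flat as well, hence projective. So $\Prod S_S$ is the class of projective right modules. The next lemma is the version for complexes of a result of Krause and Saor\'\i n \cite{KS98}.

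\begin{lem}\label{l:ProductComplete}
Let ${}_SU_R$ be a bimodule complex with $\omega_S$ invertible and $S$ semiprimary. If $S$ is left coherent and ${}_SU\in\Dfp(S^\op)$, then $U_R$ is product complete. The converse holds if $U_R$ is pseudo-coherent.
\end{lem}
\begin{proof}
Under the first assumption $\Add S_S=\Prod S_S$, and by \eqref{e:Sums} the functor $-\Lt_SU$ sends $S^{(\alpha)}$ to $U^{(\alpha)}$ and $S^\alpha$ to $U^\alpha$. Hence $\Add U_R=\Prod U_R$.

Conversely, \eqref{e:Sums} shows that $\RHom_R(U,-)$ sends $\Add U$ to projective modules, and that the counit $\RHom_R(U,W)\Lt_SU\to W$ is invertible for $W\in\Add U$. Take $W=U^\alpha$. Then $S^\alpha$ is projective, so $S$ is left coherent. Moreover, the canonical maps $S^\alpha\otimes_SH^i(U)\to H^i(U)^\alpha$ are bijective for all $\alpha$, which means that $H^i(U)$ is finitely presented over $S$ \cite{Len69}.
\end{proof}

\section{Dualities over a right artinian ring}\label{S:Artinian}
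We begin with the necessary conditions. As in M\"uller's treatment of Morita duality \cite{Mul70}, and in the $1$-cotilting case \cite{MRT03,MT14}, finiteness comes from a form of linear compactness. The following one does not refer to a torsion pair.

\begin{lem}\label{l:Compact}
Let $E\in\De(S^\op)$ be pure-injective and $(g_i\colon Y\to Y_i)_{i\in I}$ a family of morphisms. Let $N_i\subseteq\Hom(Y,E)$ be the image of $\Hom(g_i,E)$, and $m_i\in\Hom(Y,E)$. If any finitely many of the cosets $m_i+N_i$ have a common element, then all of them have.
\end{lem}
\begin{proof}
Identify $\Hom(Y,E)$ with $\Hom(\yo Y,\yo E)$, and put $K_i=\Ker\yo g_i$. Since $\yo E$ is injective, $N_i$ consists of the morphisms vanishing on $K_i$. By hypothesis, the restrictions of the $m_i$ to the $K_i$ glue on every finite sum of the $K_i$, hence on $\sum_{i\in I}K_i$. Any extension of the resulting morphism to $\yo Y$ lies in all the cosets.
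\end{proof}

\begin{prop}\label{p:Reflexive}
Let $R$ be right artinian and ${}_SU_R$ a cotilting bimodule complex. Then the reflexive objects of $\De^b(R)$ are those of $\Dfp(R)$. In particular, $U_R\in\Dfp(R)$.
\end{prop}
\begin{proof}
The objects of $\Dfp(R)$ are reflexive by Lemma~\ref{l:WayOut}. Conversely, let $X$ be bounded and reflexive. After a shift, its top cohomology is $M=H^0(X)$. It suffices to show that $M$ is finitely generated, for then $M$ and $\tau^{<0}X$ are reflexive and we conclude by induction.

Let $L$ be a simple module and $(f_i)_{i\in I}$ a basis of $\Hom_R(M,L)$ over $\End_R(L)$. Complete the composite of $X\to M$ and $f_i$ to a triangle $X_i\to X\to L\to X_i[1]$. Then $X_i$ is reflexive, and $\Ker f_i$ is the image of $H^0(X_i)\to M$. Under the isomorphism $M\cong H^0(\Delta^2X)=\Hom(\Delta X,U)$, the $\Ker f_i$ become the subgroups $N_i$ of Lemma~\ref{l:Compact} for $E={}_SU$ and the morphisms $\Delta X\to\Delta X_i$.

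For a finite set $I_0\subseteq I$ the map $M\to L^{I_0}$ is onto. Otherwise a nonzero map $L^{I_0}\to L$ would vanish on its image, giving a linear relation among the $f_i$. By Lemma~\ref{l:Compact}, the map $f=(f_i)\colon M\to L^I$ is onto as well.

Suppose that $I$ is infinite. The module $L^I$ is a direct sum of copies of $L$, so there is a nonzero $g\colon L^I\to L$ vanishing on $L^{(I)}$. Write $gf$ as a finite sum $\sum d_if_i$. Since $f$ is onto, $g=\sum d_i\pi_i$, where the $\pi_i$ are the projections. Restricting to $L^{(I)}$ gives $d_i=0$ for all $i$, a contradiction. Hence $I$ is finite for every $L$, so $M/MJ(R)$ has finite length. As $J(R)$ is nilpotent, $M$ is finitely generated.

The last claim follows because $U_R=\Delta_SS$ is reflexive.
\end{proof}

\begin{prop}\label{p:ProductComplete}
Let $R$ be right artinian and ${}_SU_R$ a cotilting bimodule complex. Then $U_R$ is product complete.
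\end{prop}
\begin{proof}
By Proposition~\ref{p:Reflexive} and Lemma~\ref{l:End}, $U_R$ is pseudo-coherent and $S$ is semiprimary. Let $W\in\De^b(R)$ have finite injective dimension. As $R$ is right noetherian, $W^+$ is isomorphic to a bounded complex of flat modules, so $W^+\in\thick(\Prod{}_RR)$. By \eqref{e:Eval} and \eqref{e:Sums},
\begin{equation}\label{e:FiniteId}
\RHom_R(U,W)^+\cong U\Lt_RW^+\in\thick(\Prod{}_SU).
\end{equation}
The unit $Z\to\RHom_S(U,U\Lt_RZ)$ is invertible for $Z=R^\beta$, by \eqref{e:Sums} and faithful balance, hence also for $Z=W^+$. Together with \eqref{e:FiniteId}, this shows that
\begin{equation}\label{e:Detect}
\RHom_R(U,W)=0\quad\text{implies}\quad W=0 .
\end{equation}

Fix a cardinal $\alpha\ne0$. We have $\RHom_R(U,U^\alpha)\cong S^\alpha$, so \eqref{e:FiniteId} shows that $(S^\alpha)^+$ has finite injective dimension. Thus $S^\alpha$ has finite flat dimension, and its minimal projective resolution $P$ has finite length $d$. Consider the counit $\varepsilon\colon P\Lt_SU\to U^\alpha$. By \eqref{e:Sums}, the unit $P\to\RHom_R(U,P\Lt_SU)$ is invertible, hence so is $\RHom_R(U,\varepsilon)$. The cone of $\varepsilon$ has finite injective dimension, since coproducts of injective right $R$-modules are injective. So $\varepsilon$ is invertible by \eqref{e:Detect}, and adjunction gives
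\[
\Hom_{\De(R)}(U^\alpha,U[d])\cong\Ext^d_S(S^\alpha,S).
\]
The right hand side is nonzero. Indeed, the nonzero projective module $P_d$ has a map to $S$ whose image is not contained in $J(S)$, and by minimality such a map does not factor through $P_{d-1}$. Now (C2) forces $d=0$.

Thus $S^\alpha$ is projective and $U^\alpha\cong S^\alpha\Lt_SU\in\Add U$. In particular $S$ is left coherent, so $S^{(\alpha)}$ is a summand of $S^\alpha$, and $U^{(\alpha)}$ is a summand of $U^\alpha$.
\end{proof}

These conditions turn out to be sufficient too.

\begin{thm}\label{t:Main}
Let $R$ be right artinian and ${}_SU_R$ a bimodule complex such that $S$ is the derived endomorphism ring of $U_R$. The following are equivalent:
\begin{enumerate}[(a)]
\item ${}_SU_R$ is a cotilting bimodule complex;
\item $U_R$ is a product complete cotilting complex in $\Dfp(R)$;
\item $S$ is left coherent and $U$ induces a duality.
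\end{enumerate}
If they hold, then $S$ is semiprimary, ${}_SU$ is product complete, and $\injdim{}_SU=\injdim U_R$. Moreover, the reflexive objects of $\De^b(R)$ and of $\De^b(S^\op)$ are those with finitely presented cohomology.
\end{thm}

For modules, the equality of the injective dimensions gives at once the following.

\begin{cor}\label{c:Modules}
Let $R$ be right artinian, $U_R$ an $n$-cotilting module for some $n\ge0$, and $S=\End_R(U)$. Then ${}_SU_R$ is an $n$-cotilting bimodule if and only if $U_R$ is finitely generated and product complete.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{t:Main}]
Propositions~\ref{p:Reflexive} and~\ref{p:ProductComplete} give (a)$\Rightarrow$(b). The rest is divided into four steps. The third one adapts to complexes the use of flat resolutions in \cite[Lemma~3.7, Theorem~3.9]{DMT25}.

\step{Step one: \textup{(b)} implies \textup{(c)}.}
By Lemmas~\ref{l:End} and~\ref{l:ProductComplete}, $S$ is left coherent and ${}_SU\in\Dfp(S^\op)$. By Lemma~\ref{l:WayOut} and (C1), every $Y\in\Dfp(S^\op)$ is reflexive and $\Delta$ maps $\Dfp(R)$ into $\Dfp(S^\op)$.

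Let $X\in\Dfp(R)$. Since $\Delta X$ is reflexive, $\Delta(\omega_X)$ is invertible by \eqref{e:Triangle}. So $X$ is reflexive by Remark~\ref{r:Conservative}. Let $Y\in\Dfp(S^\op)$. Then $\Delta Y$ has finitely presented cohomology by Lemma~\ref{l:WayOut}. It is bounded by Remark~\ref{r:Conservative}, since $\Delta^2Y\cong Y$ is bounded.

\smallskip
From now on we assume (c). Then $U$ is faithfully balanced and has finitely presented cohomology on both sides. By Lemma~\ref{l:End} the ring $S$ is semiprimary, and by Lemma~\ref{l:ProductComplete} both $U_R$ and ${}_SU$ are product complete.

\step{Step two: a common bound for the two functors.}
Let $d_R$ be the supremum of the integers $i$ such that $H^i(\Delta M)\ne0$ for some finitely presented right $R$-module $M$, and define $d_S$ likewise. There are finitely many simple right $R$-modules, and each $M$ has finite length, so $d_R<\infty$.

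Let $M\ne0$ be finitely presented, and let $N=H^t(\Delta M)$ be the top cohomology of $\Delta M$. It is finitely presented, and the duality sends the nonzero morphism $\Delta M\to N[-t]$ to a nonzero morphism $(\Delta N)[t]\to M$. Hence $\Delta N\notin\De^{<t}$, which proves $d_R\le d_S$. The reverse inequality is proved in the same way. Put $n=d_R=d_S$.

\step{Step three: $U$ is cotilting on both sides.}
We only use the properties established so far, which are symmetric in $R$ and $S$. By \eqref{e:Eval}, for a finitely presented left $S$-module $N$ we have
\[
U^+\Lt_SN\cong(\Delta N)^+\in\De^{\ge-n}.
\]
Passing to direct limits, $U^+\Lt_SN\in\De^{\ge-n}$ for every module $N$. So $U^+$ is isomorphic to a bounded complex of flat, hence projective, right $S$-modules vanishing below degree $-n$. This has two consequences.

First, \eqref{e:Eval} and faithful balance give
\[
({}_RR)^+\cong\RHom_S(U,U)^+\cong U^+\Lt_SU\in\thick(\Add U_R)=\thick(\Prod U_R),
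\]
so $U_R$ satisfies (C3). Second, $U^{++}$ has injective dimension at most $n$ over $S$. Being product complete, ${}_SU$ is a summand of $U^{++}$ (Remark~\ref{r:Purity}). Hence $\injdim{}_SU\le n$, and equality holds by the definition of $d_S$.

By symmetry, ${}_SU$ satisfies (C3) and $\injdim U_R=n$. On either side $\Hom(U^{(\alpha)},U[i])=0$ for $i\ne0$, so product completeness gives (C2). This proves (a).

\step{Step four: the reflexive complexes.}
Over $R$ they are described by Proposition~\ref{p:Reflexive}. If $Y\in\De^b(S^\op)$ is reflexive, then $\Delta Y$ is reflexive, and it is bounded by (C1). Thus $\Delta Y\in\Dfp(R)$ and $Y\cong\Delta^2Y\in\Dfp(S^\op)$. The converse is part of (c).
\end{proof}

\begin{ex}\label{e:Dimension}
For every $n\ge1$ there is a right artinian ring with an $n$-cotilting bimodule and no $(n-1)$-cotilting bimodule. Let $e_0,\dots,e_n$ be the primitive idempotents of $D=\R\times\Q^n$. Let $R=D\ltimes N$ be the trivial extension by the bimodule $N=\bigoplus_{i=1}^ne_iNe_{i-1}$, where $e_1Ne_0=\R$ and $e_iNe_{i-1}=\Q$ for $i\ge2$. The simple right modules $L_i$ satisfy $L_0=e_0R$ and fit in exact sequences $0\to L_{i-1}\to e_iR\to L_i\to0$. So $R$ is right artinian of global dimension $n$.

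Since $N^2=0$, a finitely generated left ideal is the direct sum of a projective module and of finitely many simple summands of ${}_RN$. These simple modules are factors of the finite length modules $Re_i$ with $i\ge1$, so they are finitely presented. Hence $R$ is left coherent and $R_R$ is product complete. It follows that $R_R$ is $n$-cotilting, and ${}_RR_R$ is an $n$-cotilting bimodule by Corollary~\ref{c:Modules}.

Now let ${}_SU_R$ be a cotilting bimodule of any dimension. Then $U_R$ is faithful and finitely generated. So $Ue_0$ is a nonzero real vector space, while $Ue_1$ has finite dimension over $\Q$. Therefore
\[
\Ext^n_R(L_n,U)\cong\Ext^1_R(L_1,U)\cong\Coker(Ue_1\to Ue_0)\ne0 .
\]
\end{ex}

\section{Representability and artinian rings}\label{S:Representability}
We now ask when a duality forces the rings to be artinian. The key point is that pure-injectivity and Nakayama's lemma together constrain the radical.

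\begin{prop}\label{p:Nilpotent}
If a right noetherian ring $R$ has a cotilting complex $U\in\Dfp(R)$, then $J(R)$ is nilpotent.
\end{prop}
\begin{proof}
Let $c\in J(R)$, and let $T$ be the direct limit of the system $R\to R\to\cdots$ given by left multiplication by $c$. It has generators $x_m$ with $x_m=x_{m+1}c$, so $T=TJ(R)$. Since $\yo T=\varinjlim\yo R$, Remark~\ref{r:Purity} gives
\[
\Hom_{\De(R)}(T,U[i])\cong\varprojlim\Hom_{\De(R)}(R,U[i])\cong\Hom_R(T,H^i(U)).
\]
The image of a map $T\to H^i(U)$ is a finitely generated module $M$ with $M=MJ(R)$, so it is zero. By Remark~\ref{r:Conservative} we get $T=0$, that is, $c$ is nilpotent. Finally, a nil ideal of a right noetherian ring is nilpotent by Levitzki's theorem.
\end{proof}

The next result extends \cite[Theorem~4.3]{MM25} to any dimension, and it needs a hypothesis on one of the two rings only.

\begin{thm}\label{t:OneSided}
Let $R$ and $S$ be any rings and ${}_SU_R$ a cotilting bimodule complex. The following are equivalent:
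\begin{enumerate}[(a)]
\item $R$ is right artinian;
\item the reflexive objects of $\De^b(R)$ are those with finitely generated cohomology;
\item $R$ is right noetherian and $U_R$ has finitely generated cohomology.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b) is Proposition~\ref{p:Reflexive}.

(b)$\Rightarrow$(c) The complex $U_R$ is reflexive. So is every right ideal $I$, because $R$ and $R/I$ are.

(c)$\Rightarrow$(a) The ring $R$ is opposite to the endomorphism ring of the pure-injective complex ${}_SU$, and it is right noetherian. So it is semiperfect by Remark~\ref{r:Purity}, and semiprimary by Proposition~\ref{p:Nilpotent}. A right noetherian semiprimary ring is right artinian.
\end{proof}

We pass to representability. By a \emph{triangle duality} we mean a contravariant triangle equivalence. The approximation argument below is in the manner of derived Morita theory; see \cite{Ric89}, and \cite{Miy98} for dualities between algebras.

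\begin{thm}\label{t:Representability}
Let $R$ be right coherent, $S$ left coherent, and $\Phi\colon\Dfp(R)\to\Dfp(S^\op)$ a triangle duality. Then there is a bimodule complex ${}_SU_R$ which induces a duality, with natural $S$-linear isomorphisms
\[
H^i(\Phi X)\cong\Hom_{\De(R)}(X,U[i])=H^i(\Delta X)\qquad(X\in\Dfp(R),\ i\in\Z).
\]
\end{thm}
\begin{proof}
Choose $U$ with $\Phi U\cong{}_SS$. Then $\Phi$ identifies $\End_{\De(R)}(U)$ with $S$, and gives
\[
\Hom_{\De(R)}(X,U[i])\cong\Hom_{\De(S^\op)}(S[-i],\Phi X)=H^i(\Phi X).
\]
In particular $U$ has no self-extensions in nonzero degrees, so we may regard it as a bimodule complex with $\omega_S$ invertible. The display shows that $\Delta$ maps $\Dfp(R)$ into $\Dfp(S^\op)$.

We claim that $\theta_{X'}\colon\Hom(X,X')\to\Hom(\Delta X',\Delta X)$ is bijective for all $X,X'\in\Dfp(R)$. This holds for $X'=U[i]$, hence for $X'\in\thick U$. In general, take a triangle $P\to\Phi X'\to C\to P[1]$ with $P$ perfect and $C\in\De^{\le-m}$. It corresponds under $\Phi$ to a triangle $X''\to X'\to W\to X''[1]$ with $W\in\thick U$ and $\Phi X''\cong C$. Then $\Delta X''\in\De^{\le-m}$ too. If $m$ is large, then for $j=0,1$ both
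\[
\Hom(X,X''[j])\cong\Hom(C[-j],\Phi X)\quad\text{and}\quad\Hom((\Delta X'')[-j],\Delta X)
\]
vanish. So $\theta_{X'}$ is identified with $\theta_W$, and the claim follows.

By adjunction, $\theta_{X'}$ for $X=R[-i]$ is the map $H^i(\omega_{X'})$. Thus every object of $\Dfp(R)$ is reflexive. The essential image of $\Dfp(R)$ under $\Delta$ is a full triangulated subcategory. It contains every finitely presented module $N$, since $\Delta\Phi^{-1}N$ has the same cohomology as $N$. Hence it is all of $\Dfp(S^\op)$, and $U$ induces a duality.
\end{proof}

We do not claim that $\Phi$ and $\Delta$ are isomorphic as triangle functors, and this is not needed below.

\begin{thm}\label{t:Criterion}
Let $R$ be right noetherian, $S$ left coherent, and ${}_SU_R$ a bimodule complex which induces a duality. The following are equivalent:
\begin{enumerate}[(a)]
\item $R$ is right artinian;
\item $S$ is semiprimary;
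\item $U_R$ is a cotilting complex;
\item ${}_SU_R$ is a cotilting bimodule complex.
\end{enumerate}
\end{thm}
\begin{proof}
The complex $U$ is faithfully balanced and pseudo-coherent on both sides. By Lemma~\ref{l:End}, $R$ is semiprimary if and only if $S$ is, which gives (a)$\Leftrightarrow$(b). Theorem~\ref{t:Main} gives (a)$\Rightarrow$(d), and (d)$\Rightarrow$(c) is trivial.

Assume (c). A family of nonzero orthogonal idempotents of $S$ yields an independent family of nonzero summands of the noetherian module $\bigoplus_iH^i(U_R)$, so it is finite. By Remark~\ref{r:Purity}, $S$ is semiperfect. Hence $R$ is semilocal by Lemma~\ref{l:End}. Since $J(R)$ is nilpotent by Proposition~\ref{p:Nilpotent}, $R$ is right artinian.
\end{proof}

Combining Theorems~\ref{t:Main} and~\ref{t:Representability}, we obtain the derived form of Azumaya's criterion.

\begin{cor}\label{c:Existence}
For a right artinian ring $R$, the following are equivalent:
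\begin{enumerate}[(a)]
\item $\Dfp(R)$ is triangle dual to $\Dfp(S^\op)$ for some left coherent ring $S$;
\item there is a cotilting bimodule complex ${}_SU_R$ for some ring $S$;
\item $\Dfp(R)$ contains a product complete cotilting complex.
\end{enumerate}
\end{cor}

Consider now a right adjoint pair of contravariant functors between the module categories of two arbitrary rings, as in \cite[\S4]{MM25}. Such a pair consists of the Hom functors of a bimodule, so the following replaces \cite[Theorem~4.5]{MM25}.

\begin{cor}\label{c:Arbitrary}
Let $R$ and $S$ be any rings and ${}_SU_R$ a bimodule. Assume that, on both sides, the bounded complexes with finitely generated cohomology are reflexive and are sent by $\Delta$ to complexes of the same kind. Then $R$ is right noetherian and $S$ is left noetherian. Moreover, the following are equivalent: $R$ is right artinian; $S$ is left artinian; $U_R$ is cotilting; ${}_SU$ is cotilting.
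\end{cor}
\begin{proof}
The first claim is obtained as in \cite{MM25}. A right ideal $I$ is reflexive, because $R$ and $R/I$ are. The long exact sequence of $0\to I\to R\to R/I\to0$ shows that $\Delta I$ is bounded with finitely generated cohomology. Hence $I\cong\Delta^2I$ is finitely generated. The same applies to $S$. Now use Theorem~\ref{t:Criterion} and its mirror image.
\end{proof}

\begin{rem}\label{r:Counterexample}
The hypotheses of \cite[Theorem~4.5]{MM25} do not imply these equivalent conditions. Let $k$ be a field and $R=S=U=k[[t]]$. Then $U$ induces a duality, and $\Hom_R(-,U)$ has cohomological dimension~$1$. This functor sends projective modules to flat ones, and these are acyclic because $U$ is a pure-injective module. So all the hypotheses hold. Yet $R$ is not artinian, and $U$ is not cotilting because $\RHom_R(k((t)),U)=0$.

The proof given there breaks down in part~(ii), where the unit of a certain module $M''$ is said to be null-homotopic. For $M''=k((t))/k[[t]]$, that unit is the nonzero morphism $M''\to k[[t]][1]$.
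\end{rem}

\section{When product completeness fails}\label{S:Example}
It remains to decide whether product completeness can be omitted from Corollary~\ref{c:Existence}(c).

\begin{thm}\label{t:Example}
There is a right artinian ring which has a finitely generated $1$-cotilting module and satisfies none of the conditions of Corollary~\ref{c:Existence}.
\end{thm}

We first construct a hereditary right artinian ring $B$ with a cotilting module $V$ of length two. This module imitates the simple injective cogenerator of a Cozzens domain \cite{Coz70}. The ring $B$ still has a cotilting bimodule, namely $B$ itself, so we then enlarge it in order to leave very few finitely generated modules of finite injective dimension.

The construction starts from a subfield of $\C$ in general position with respect to $\R$. Its defining property is an infinite form of the simultaneous factorisation used in patching over fields \cite{HH10}. For a real vector space $Y$ we put $Y_\C=Y\otimes_\R\C$, and likewise for linear maps. Countable means finite or countably infinite.

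\begin{lem}\label{l:Field}
There is a subfield $F\subseteq\C$ with $[\C:F]=\infty$ and the following property. Let $Y$ be a real vector space of countable dimension, $0\ne y\in Y$, $(x_i)_{i\in I}$ a $\C$-linearly independent family in $Y_\C$, and $(b_i)_{i\in I}$ a family of complex numbers. Then there is a linear map $g\colon Y\to\R$ with $g(y)\ne0$ and $g_\C(x_i)+b_i\in F$ for all $i\in I$.
\end{lem}
\begin{proof}
We may assume $Y=\R^{(\N)}$ and $I\subseteq\N$. There are $\mathfrak c=2^{\aleph_0}$ possible data $(y,(x_i),(b_i))$, and we list them by the ordinals $\xi<\mathfrak c$. We build a continuous increasing chain of sets $T_\xi\subseteq\C$, algebraically independent over $\Q$, starting from $T_0=\emptyset$ and adding countably many elements at each step.

Given $T_\xi$, let $K$ be the field generated by $T_\xi$, the $b_i$, and the coordinates of $y$ and of the $x_i$ in the $\xi$-th datum. As $|K|<\mathfrak c$, there are real numbers $t_0,t_1,\dots$ algebraically independent over $K$. Let $g$ send the $j$-th basis vector to $t_j$, so that $g(y)\ne0$. The numbers $z_i=g_\C(x_i)+b_i$ are affine forms in the $t_j$ with coefficients in $K$, and their linear parts are independent. Hence they are algebraically independent over $K$, and we put $T_{\xi+1}=T_\xi\cup\{z_i\mid i\in I\}$.

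Let $F=\Q(\bigcup_\xi T_\xi)$. It is purely transcendental over $\Q$, so $\sqrt[m]{2}$ has degree $m$ over $F$ for every $m$. Thus $[\C:F]=\infty$.
\end{proof}

Fix such a field, and let
\[
B=\begin{pmatrix}F&\C\\0&\R\end{pmatrix},
\]
a hereditary right artinian ring. Since $\Hom_\R(\C,Y)\cong Y_\C$ naturally, a right $B$-module is a triple $M=(X,Y,\phi)$, where $X$ is an $F$-space, $Y$ is a real space and $\phi\colon X\to Y_\C$ is $F$-linear. We write $\bar\phi\colon X\otimes_F\C\to Y_\C$ for the $\C$-linear extension of $\phi$. For a second module $M'=(X',Y',\phi')$, the groups $\Hom_B(M,M')$ and $\Ext^1_B(M,M')$ are the kernel and the cokernel of
\begin{equation}\label{e:Ringel}
\begin{aligned}
\Hom_F(X,X')\oplus\Hom_\R(Y,Y')&\longrightarrow\Hom_F(X,Y'_\C),\\
(f,g)&\longmapsto\phi'f-g_\C\phi
\end{aligned}
\end{equation}
(see \cite{Rin76}). Let $V=(F,\R,\iota)$, where $\iota\colon F\to\C$ is the inclusion. Its endomorphism ring is the field $k=F\cap\R$.

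\begin{prop}\label{p:V}
The module $V$ is $1$-cotilting. More precisely, both ${}^{\bot_1}V$ and $\Cogen V$ equal the class $\mathcal C$ of modules for which $\bar\phi$ is injective.
\end{prop}
\begin{proof}
The class $\mathcal C$ is closed under submodules and direct limits. It contains $V^\alpha$, because $F^\alpha\otimes_F\C\to\C^\alpha$ is injective. Hence $\Cogen V\subseteq\mathcal C$.

Let $M\notin\mathcal C$, so that $\sum_{i=1}^m\phi(e_i)\lambda_i=0$ for some $F$-independent $e_i\in X$ and some $\lambda_i\in\C$, not all zero. As $h$ ranges over $\Hom_F(X,\C)$, the number $\sum h(e_i)\lambda_i$ takes every complex value. For $h$ in the image of \eqref{e:Ringel}, with $M'=V$, it lies in $\sum F\lambda_i\ne\C$. So $\Ext^1_B(M,V)\ne0$, which proves ${}^{\bot_1}V\subseteq\mathcal C$.

Next let $0\ne M\in\mathcal C$ be countably generated, and let $(e_i)$ be a basis of $X$. The vectors $x_i=\phi(e_i)$ are independent over $\C$. Given $h\in\Hom_F(X,\C)$, apply Lemma~\ref{l:Field} with $b_i=h(e_i)$. It yields $g$ such that $f=g_\C\phi+h$ takes values in $F$. Thus \eqref{e:Ringel} is onto and $\Ext^1_B(M,V)=0$. Taking $h=0$, we also see that every nonzero $y\in Y$ survives under some map $M\to V$.

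Now let $M\in\mathcal C$ be arbitrary and $y\in Y$. We claim that $y$ lies in a countably generated submodule $M'$ with $M/M'\in\mathcal C$. Regard $X\otimes_F\C$ as a subspace of $Y_\C$. Starting from $Y_0=\R y$, choose increasing sequences of subspaces $X_m\subseteq X$ and $Y_m\subseteq Y$ of countable dimension with
\[
(X\otimes_F\C)\cap(Y_m)_\C\subseteq X_m\otimes_F\C\subseteq(Y_{m+1})_\C .
\]
Their unions $X'$ and $Y'$ satisfy $(X\otimes_F\C)\cap Y'_\C=X'\otimes_F\C$, so they form a submodule as claimed.

By transfinite induction, $M$ is the union of a continuous well-ordered chain of submodules whose successive factors are countably generated modules in $\mathcal C$. Eklof's lemma \cite[Lemma~6.2]{GT12} gives $\Ext^1_B(M,V)=0$, so $\mathcal C\subseteq{}^{\bot_1}V$.

Finally, let $y\ne0$ and let $M'$ be as in the claim. There is a map $M'\to V$ which does not kill $y$, and it extends to $M$ since $\Ext^1_B(M/M',V)=0$. So the maps $M\to V$ separate the points of $Y$. As $\phi$ is injective, they separate the points of $X$ too, and $M\in\Cogen V$.
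\end{proof}

\begin{lem}\label{l:Fredholm}
Let $M=(X,Y,\phi)$ be a finitely generated $B$-module. If $\Hom_B(V,M)$ and $\Ext^1_B(V,M)$ have finite dimension over $k$, then $\bar\phi$ is bijective.
\end{lem}
\begin{proof}
Write $v\mapsto v^*$ for complex conjugation, on $\C$ and on $Y_\C$. Let $\mu\colon X\to Y$ send $x$ to the imaginary part $(\phi(x)-\phi(x)^*)/2i$ of $\phi(x)$. By \eqref{e:Ringel}, $\Ext^1_B(V,M)$ is the cokernel of the $k$-linear map $\mu$.

Suppose that $\bar\phi$ is not onto. Choose a nonzero $\C$-linear form $\psi$ on $Y_\C$ vanishing on $\phi(X)$, and let $\psi'(v)=\psi(v^*)^*$. This is again a nonzero $\C$-linear form, and it vanishes on $\phi(X)^*$. Hence $\psi'\mu=\psi'\phi/2i$, and the image of this map has finite dimension over $F$. Since $Y/\mu(X)$ has finite dimension over $k\subseteq F$, the set $\psi'(Y)$ lies in a finite dimensional $F$-subspace of $\C$. Then so does $\C=\psi'(Y)+i\psi'(Y)$, a contradiction.

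So $\bar\phi$ is onto, and there is a submodule $M'=(X',Y)$ with $X'\otimes_F\C\cong Y_\C$. Put $m=\dim_\R Y=\dim_FX'$. By Proposition~\ref{p:V}, $M'$ is cogenerated by $V$, so there is a map $M'\to V^m$ which is bijective on $Y$. It is then injective on $X'$, hence an isomorphism. It follows that $\Ext^1_B(V,M')=0$, so $\Hom_B(V,M)$ maps onto $\Hom_B(V,M/M')\cong X/X'$.

It remains to see that $[F:k]=\infty$, as this forces $X=X'$. The vanishing of $\Ext^1_B(V,V)$ means that $\C=F+\R$. Hence $F/k\cong\C/\R\cong\R$ as $k$-spaces, and $\R$ has infinite dimension over $k$ because $\C$ has.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Example}]
Let $A=k[\varepsilon]/(\varepsilon^2)$ act on $V$ through $k$, and put
\[
R=\begin{pmatrix}A&V\\0&B\end{pmatrix}.
\]
This ring is right artinian. Its right modules are the triples $N=(N_A,N_B,\sigma)$, formed by an $A$-module, a right $B$-module and an $A$-linear map $\sigma\colon N_A\to\Hom_B(V,N_B)$. The exact functor $N\mapsto N_B$ has the right adjoint $\varrho(M)=(\Hom_B(V,M),M,\mathrm{id})$, and the exact functor $N\mapsto N_A$ has the right adjoint $Z\mapsto(Z,0,0)$. Both adjoints preserve injective modules.

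\step{Step one: $R$ has a finitely generated $1$-cotilting module.}
The module $W=\varrho(V)\oplus(A,0,0)$ has length five, and its second summand is injective. Since $\Ext^1_B(V,V)=0$, the functor $\varrho$ sends an injective resolution $0\to V\to I^0\to I^1\to0$ to an injective resolution of $\varrho(V)$. Therefore
\[
\Ext^1_R(N,W)\cong\Ext^1_B(N_B,V).
\]
The maps from $N$ to $(A,0,0)$ separate the points of $N_A$ and vanish on $N_B$. So $N\in\Cogen W$ if and only if $N_B\in\Cogen V$. By Proposition~\ref{p:V}, ${}^{\bot_1}W=\Cogen W$.

\step{Step two: the objects of $\Dfp(R)$ of finite injective dimension.}
Every module $N$ embeds in one of the form $\varrho(I)\oplus(E,0,0)$, with $I$ and $E$ injective. So if $N$ is injective, then $N_B$ is injective and $\sigma$ is onto with injective kernel.

Let $U\in\Dfp(R)$ be a bounded complex of injective modules. We get an exact sequence of complexes of $A$-modules
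\[
0\longrightarrow K\longrightarrow U_A\longrightarrow C\longrightarrow0,\qquad C=\Hom_B(V,U_B)\cong\RHom_B(V,U_B),
\]
where $K$ is a bounded complex of injectives. The complex $C$ is killed by $\varepsilon$, so it is isomorphic in $\De(A)$ to the direct sum of its shifted cohomology modules. Moreover, $\Ext^m_A(k,H)\cong H$ for every $k$-space $H$ and every $m\ge0$. For large $j$ we thus have
\[
\Hom_{\De(A)}(k,U_A[j])\cong\Hom_{\De(A)}(k,C[j])\cong\bigoplus\nolimits_iH^i(C).
\]
The left hand side has finite dimension over $k$, because $U_A\in\Dfp(A)$. As $B$ is hereditary, the right hand side is the direct sum of the spaces $\Hom_B(V,H^i(U_B))$ and $\Ext^1_B(V,H^i(U_B))$. By Lemma~\ref{l:Fredholm}, the map $\bar\phi$ is bijective for every $H^i(U_B)$.

\step{Step three: none of these objects is product complete and cotilting.}
The maps $\bar\phi$ of the modules $N_B$ form a natural transformation between two exact, coproduct preserving functors of $N$. So the complexes on which it is a quasi-isomorphism form a thick subcategory of $\De(R)$ closed under coproducts. By step two, this subcategory contains $\thick(\Add U)$ for every $U\in\Dfp(R)$ of finite injective dimension. It does not contain the injective module $\varrho(I)$, where $I$ is the injective $B$-module $(F,0,0)$. Hence no such $U$ is both product complete and cotilting, and condition~(c) of Corollary~\ref{c:Existence} fails.
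\end{proof}

\begin{rem}
The ring just constructed is not left artinian, since $[\C:F]=\infty$. We do not know whether Theorem~\ref{t:Example} can be realised by a ring which is artinian on both sides.
\end{rem}

\end{document}
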